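# The ionization conjecture in every symmetry sector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the Schrödinger operator of $N$ electrons and $K$ fixed nuclei of total charge $Z$, restricted to a prescribed total spin and a prescribed spatial symmetry type. We prove that it can have an eigenvalue at or below its own continuum threshold only if $N\le Z+CK$, with $C$ universal. This bounds the charge of all negative ions that are stabilized by symmetry, although their energies may be embedded in the continuum of the full operator. For atoms we also obtain two-sided bounds on ionization energies and radii, uniform in the nuclear charge and the spin. In particular, the ionization energy of every neutral atom is at least $1/200$ in atomic units.

**Contents**

1. Introduction and main results
2. Conventions and standard tools
3. Inserting an electron: upper bounds of Sommerfeld type
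4. Thresholds of the spatial symmetry types
5. The number of electrons far from the nuclei
6. The local length scale
7. The main inequality
8. The self-improving step: proof of Lemma 7.2
9. Proofs of Theorems 1.2, 1.4, and 1.5

## 1. Introduction and main results

Some negative ions exist only because of a conservation law. Helium does not bind a third electron in the ordinary sense [8]. Nevertheless the ion $\mathrm{He}^-$ is routinely produced, in a state of spin $3/2$. Coulomb forces conserve spin, so they cannot turn this state into a free electron and a helium atom in its ground state. Similarly, $\mathrm H^-$ has a bound state that is protected by angular momentum and parity [5]. Such states are eigenvalues embedded in the continuous spectrum.

The ionization conjecture [19, Problem 9] asserts that the excess charge of a negative ion is bounded independently of the nuclear charge. For ground states, Lieb [9] proved $N<2Z+K$. For atoms, asymptotic neutrality was proved in [10] and made quantitative in [4], [18], and Lieb's explicit bound was improved in [13], [6]. The conjecture was proved in Thomas-Fermi-von Weizsäcker theory by Benguria and Lieb [2] and in Hartree-Fock theory by Solovej [20]. Recently OpenAI [15] proved $N\le Z+CK$ for strictly bound Schrödinger ground states with nuclear charges at least one.

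The bound of [15] does not cover the ions described above. For arbitrary eigenvalues of an atom, Lenzmann and Lewin [7] proved $N<4Z+1$. They conjectured that for large $Z$ the largest such $N$ behaves as it does for ground states. In this paper we prove their conjecture for all fermionic eigenvalues that are protected by spin or spatial symmetry. The error term is bounded, and molecules are included.

We use atomic units. The nuclei have arbitrary positions $R_1,\dots,R_K$ and charges $z_p>0$. Put $Z=\sum_pz_p$, $V(x)=\sum_pz_p|x-R_p|^{-1}$, and

$$H_n=\sum_{j=1}^n\Big(-\tfrac12\Delta_j-V(x_j)\Big)+\sum_{1\le i<j\le n}\frac1{|x_i-x_j|}.$$

**Definition 1.1 (Sectors).** Let $W$ be a nonzero subspace of $(\mathbb C^q)^{\otimes N}$ that is invariant under permutations of the factors. For $0\le n\le N$, let $\mathcal H_n$ consist of the functions in $L^2(\mathbb R^{3n};W)$ that are antisymmetric under simultaneous permutations of the $n$ positions and the first $n$ spins. Let $E_n$ be the bottom of the spectrum of $H_n$ on $\mathcal H_n$, with $E_0=0$.

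If $\Gamma$ is a closed subgroup of $O(3)$ leaving $V$ invariant and $\tau$ is an irreducible representation of $\Gamma$, then $\mathcal H_N^\tau$ denotes the $\tau$-isotypic subspace of $\mathcal H_N$.

For electrons $q=2$, and the main example of $W$ is the space of total spin $S$. Then $E_{N-1}$ is the lowest energy of $N-1$ electrons with spin $S\pm\frac12$. For an atom and $\Gamma=O(3)$, the type $\tau$ specifies angular momentum and parity. The usual problem corresponds to the full spin space and the trivial group.

**Theorem 1.2 (Excess charge).** *There is a constant $C$, depending only on $q$, with the following property. If for some $W,\Gamma,\tau$ the restriction of $H_N$ to $\mathcal H_N^\tau$ has an eigenvalue that does not exceed the bottom of its essential spectrum, then*

$$N\le Z+CK.$$

*Remark 1.3.* The constant must depend on $q$, because the excess charge of bosonic atoms is of order $Z$ [1]. The value of $C$ given by our proof is very large. We do not treat eigenvalues that lie strictly above the threshold of their own sector, so the conjecture of [7] is not settled for those.

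The other two assertions usually grouped with the ionization conjecture also hold uniformly in the spin. In the next two theorems $K=1$, $R_1=0$, and $W$ is arbitrary. The constants $c,C>0$ depend only on $q$.

**Theorem 1.4 (Ionization energy).** *If $1\le N\le Z$, then*

$$E_{N-1}-E_N\ge\tfrac1{200}(Z-N+1)^{4/3}.$$

*If in addition $N\ge Z/2$, then $E_{N-1}-E_N\le C(Z-N+1)^{4/3}$.*

**Theorem 1.5 (Radius).** *Let $N=Z$, and let $\rho$ be the density of any normalized ground state in $\mathcal H_N$. Let $\frac12\le\nu\le Z/2$, and let $R(\nu)$ satisfy $\int_{|x|>R(\nu)}\rho=\nu$. Then*

$$c\,\nu^{-1/3}\le R(\nu)\le C\nu^{-1/3}.$$

For unrestricted neutral atoms, bounds on the ionization energy and on $R(\frac12)$ with unspecified constants are in [15], and Thomas-Fermi asymptotics are in [16]. The numerical bound in Theorem 1.4 appears to be new in that case too.

The method of [15] measures energies from the absolute minimum and replaces the electrons in a region by a Fermi sea. Both steps are obstructed in a spin sector. The lowest energy in the sector may exceed the absolute minimum by an amount of order $Z^{7/3}$, and inserting a Fermi sea changes the total spin.

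We use only two operations, the removal of one electron and its reinsertion, and these respect every sector. They lead to an upper and a lower bound on the electrostatic potential, both in the form of operator inequalities. The upper bound is independent of the nuclear charges. As in Solovej's Sommerfeld estimate [20, Lemma 4.4], this comes from comparison with a barrier that blows up like an inverse fourth power. The lower bound is a many-body analogue of Teller's lemma on the positivity of the Thomas-Fermi potential (see [11]). We prove it by an argument that passes from each length scale to much smaller ones. No semiclassical approximation and no result of [15] is used.

Section 3 contains the upper bound on the potential. Section 4 reduces Theorem 1.2 to the case of trivial $\Gamma$. In Section 5 we count the electrons far from the nuclei, and in Sections 6–8 the remaining ones. The theorems are proved in Section 9.

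## 2. Conventions and standard tools

The letters $c,C$ denote positive constants that depend only on $q$. We write $B(y,r)$ for the closed ball, $M_rf(y)$ for the mean of $f$ over $\partial B(y,r)$, and

$$D(y)=\min_p|y-R_p|.$$

Operator inequalities are understood as form inequalities on $H^1$ functions.

From now on we allow $W\subset(\mathbb C^q)^{\otimes N}\otimes W_0$, where $W_0$ is a finite-dimensional space on which permutations act trivially. An admissible $W$ for $N$ particles is then admissible for fewer particles as well.

For a configuration $X=(x_1,\dots,x_n)$, the *potential* and the *excitation energy* are the operators on $\mathcal H_n$ given by

$$\varphi(y)=V(y)-\sum_{j=1}^n\frac1{|y-x_j|},\qquad \mathcal E=H_n-E_N.$$

A prime indicates that the last particle has been deleted. Thus

$$\mathcal E=\mathcal E'-\tfrac12\Delta_n-\varphi'(x_n).\tag{2.1}$$

Suppose a $W$-valued function is antisymmetric in the first $n-1$ particles. For fixed $x_n$ it belongs to $\mathcal H_{n-1}$, so inequalities on $\mathcal H_{n-1}$ may be applied to the primed operators.

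We use the following standard results.

**The Lieb-Thirring inequality** [12]. If $0\le\gamma\le b$ is a trace class operator on $L^2(\mathbb R^3)$ with density $\rho_\gamma$, then

$$\operatorname{Tr}[-\tfrac12\Delta\gamma]\ge c\,b^{-2/3}\int\rho_\gamma^{5/3}\ge c'\,b^{-2/3}r^{-2}\Big(\int_{B(y,r)}\rho_\gamma\Big)^{5/3}.\tag{2.2}$$

The second step is Hölder's inequality. The spin-summed one-particle density matrix of $\Phi\in\mathcal H_n$ is at most $q\|\Phi\|^2$.

**The IMS formula.** If $\sum_\alpha J_\alpha^2=1$, then $H_n=\sum_\alpha J_\alpha H_nJ_\alpha-\frac12\sum_\alpha|\nabla J_\alpha|^2$. If $J_\alpha=j_\alpha/(\sum j^2)^{1/2}$, then

$$\sum|\nabla J_\alpha|^2\le\frac{\sum|\nabla j_\alpha|^2}{\sum j_\alpha^2}.\tag{2.3}$$

**The HVZ theorem with permutation symmetry** ([21]; see also [17, Section XIII.5]). If $E_n<E_{n-1}$, then $E_n$ is an eigenvalue of $H_n$ on $\mathcal H_n$.

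**Harnack's inequality.** At points of $B(y,R/2)$, the Poisson kernel of $B(y,R)$ with respect to normalized surface measure is at most $6$.

## 3. Inserting an electron: upper bounds of Sommerfeld type

We place a new electron in an empty ball whose radius depends on the other electrons. Trial functions built from nearest-neighbor distances go back to Dyson [3].

**Lemma 3.1 (Insertion).** *Let $n<N$, $0<a<D(y)$, and $d(X)=\min\{a,|x_1-y|,\dots,|x_n-y|\}$. Then on $\mathcal H_n$,*

$$E_{n+1}\le H_n-\varphi(y)+\tfrac{27}4\,d^{-2}.$$

*Proof.* Let $f(w)=(2\pi)^{-1/2}|w|^{-1}\sin(\pi|w|)$ for $|w|\le1$, and $f=0$ elsewhere. Then

$$\int f^2=1,\qquad\int|\nabla f|^2=\pi^2,\qquad\int|\tfrac32f+w\cdot\nabla f|^2=\tfrac{\pi^2}3+\tfrac14.$$

Put $f_d(w)=d^{-3/2}f(w/d)$. Given a normalized $\Phi\in\mathcal H_n\cap H^1$, set

$$F(X,x_{n+1})=\Phi(X)f_{d(X)}(x_{n+1}-y).$$

This function is normalized, and it belongs to $H^1$ by Hardy's inequality.

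We have $|\nabla d|\le1$ and $\int f_d\,\partial_df_d=0$. Hence the kinetic energy of $F$ exceeds that of $\Phi$ by at most

$$\tfrac12\big(\pi^2+\tfrac{\pi^2}3+\tfrac14\big)\langle\Phi,d^{-2}\Phi\rangle\le\tfrac{27}4\langle\Phi,d^{-2}\Phi\rangle.$$

The function $\varphi$ is harmonic in the interior of $B(y,d)$, and $f_d$ is radial. The potential energy therefore changes by exactly $-\langle\Phi,\varphi(y)\Phi\rangle$.

Where $F\ne0$, particle $n+1$ is strictly closer to $y$ than all the others. So the $n+1$ terms in the antisymmetrization of $F$ live on disjoint sets. Their normalized sum lies in $\mathcal H_{n+1}$ and has the same energy as $F$. ∎

Take $\Phi$ compactly supported, put $a=D(y)/2$, and let $|y|\to\infty$. This gives $E_{n+1}\le E_n$. In particular,

$$\mathcal E\ge0\quad\text{on }\mathcal H_n,\qquad 0\le n\le N.\tag{3.1}$$

For the rest of this section, fix a normalized $\Phi\in\mathcal H_{N-1}\cap H^1$ with density $\rho$, and put

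$$u(y)=\langle\Phi,\varphi(y)\Phi\rangle,\qquad e=\langle\Phi,\mathcal E\Phi\rangle.$$

Since $\rho\in L^1\cap L^{5/3}$, the function $u$ is continuous away from the nuclei and tends to zero at infinity.

**Lemma 3.2 (Comparison).** *Let $0<a<D(y)$. Suppose that $u-b$ attains its maximum over $B(y,a)$ at $y$, and that $M_sb(y)-b(y)\le\lambda s^2$ for $s\le a$. Then*

$$u(y)\le e+\tfrac{27}4a^{-2}+27\lambda a.$$

*Proof.* By Newton's theorem and the hypotheses, for $s\le a$,

$$\int\rho(x)\big(|x-y|^{-1}-s^{-1}\big)_+dx=M_su(y)-u(y)\le\lambda s^2.$$

We have $d^{-2}\le a^{-2}+\sum_j(|x_j-y|^{-2}-a^{-2})_+$ and

$$(t^{-2}-a^{-2})_+=\frac2a\,(t^{-1}-a^{-1})_++\int_0^a\frac2{s^2}\,(t^{-1}-s^{-1})_+\,ds.$$

Hence $\langle\Phi,d^{-2}\Phi\rangle\le a^{-2}+4\lambda a$. Now apply Lemma 3.1. ∎

**Theorem 3.3 (Upper bound on the potential).** *On $\mathcal H_{N-1}$,*

$$\varphi(y)\le\mathcal E+C\big(D(y)^{-4}+D(y)^{-2}\big).$$

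*Proof.* Fix $y_0$ and put $R=D(y_0)/2$. In the interior of $B(y_0,R)$, let

$$b(y)=AR^4\big(R^2-|y-y_0|^2\big)^{-4},\qquad t=R-|y-y_0|.$$

Then $b\ge A/(16t^4)$ and $\Delta b\le104At^{-6}$. The function $u-b$ attains its maximum at an interior point $y$.

At that point apply Lemma 3.2 with $a=\eta t^2/(1+R)$, where $\eta\le\frac12$. Since $a\le t/2$, we may take $\lambda=CAt^{-6}$. This gives

$$u(y)\le e+\big(7\eta^{-2}(1+R)^2+C\eta A\big)t^{-4}.$$

First choose $\eta$ small, and then take $A$ to be a large multiple of $(1+R)^2$. The right side is then at most $e+b(y)$. Thus $u-b\le e$ throughout the ball, and $u(y_0)\le e+AR^{-4}$. ∎

For atoms it is easy to keep track of the constants.

**Lemma 3.4 (Explicit atomic bound).** *If $K=1$ and $R_1=0$, then*

$$u(y)\le e+0.0017+A|y|^{-4},\qquad A=324000.$$

*Proof.* Let $b=A|y|^{-4}$. We may assume that $u-b$ is positive somewhere. It then has a global maximum at a point $y$ with $r=|y|>0$. For $s\le r/2$,

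$$M_sb(y)-b(y)=A(r^2-s^2)^{-2}-Ar^{-4}\le\tfrac{28}9Ar^{-6}s^2.$$

Apply Lemma 3.2 with $a=\min\{r^2/126,\ r/2\}$. Since $27\cdot\frac{28}9\,a\le\frac23r^2$, we get

$$u(y)-b(y)\le e+\tfrac{27}4a^{-2}-108000\,r^{-4}.$$

If $a=r^2/126$, the last two terms have a negative sum. If $a=r/2$, their sum is $27r^{-2}-108000r^{-4}\le 729/432000<0.0017$. ∎

## 4. Thresholds of the spatial symmetry types

Three distant electrons can carry any representation of $\Gamma$. For this reason a spatial symmetry can increase the maximal number of electrons by at most two.

**Lemma 4.1 (Reduction to a ground state).** *Assume the hypothesis of Theorem 1.2, with $N\ge3$. Then $E_n$ is an eigenvalue of $H_n$ on $\mathcal H_n$ for some $n\in\{N-2,N-1,N\}$.*

*Proof.* We first show that the essential spectrum on $\mathcal H_N^\tau$ begins at or below $E_{N-3}$.

Let $\eta>0$. Take a smooth, compactly supported state in $\mathcal H_{N-3}$ of energy at most $E_{N-3}+\eta$. Decompose it with the projections associated to the diagonal matrix coefficients of the irreducible representations of $\Gamma$. These are mutually orthogonal and commute with $H_{N-3}$, so some nonzero component also has energy at most $E_{N-3}+\eta$. It generates an irreducible space $\mathcal A$ of compactly supported functions. By Schur's lemma, all unit vectors in $\mathcal A$ have the same energy.

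The group $O(3)$ acts freely on the open set of linearly independent triples satisfying

$$1<|w_1|<2<|w_2|<3<|w_3|<4.$$

By the Peter-Weyl theorem, every irreducible representation of $\Gamma$ occurs among the smooth functions compactly supported in this set. We can therefore choose a finite-dimensional invariant space $\mathcal B$ of such functions for which $\mathcal A\otimes\mathcal B$ contains a unit vector of type $\tau$.

Dilate the last three variables of this vector by a factor $t\to\infty$, and antisymmetrize. For large $t$ the distinct terms have disjoint supports. We obtain unit vectors in $\mathcal H_N^\tau$ that tend weakly to zero and have energy at most $E_{N-3}+\eta+o(1)$. This proves the claim.

The eigenvalue in Theorem 1.2 thus lies in $[E_N,E_{N-3}]$. If $E_N=E_{N-3}$, take $n=N$. Otherwise $E_n<E_{n-1}$ for one of the three values of $n$, and the HVZ theorem applies. ∎

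## 5. The number of electrons far from the nuclei

In this section $\Psi\in\mathcal H_N$ is a normalized eigenfunction with eigenvalue $E_N$. Its density matrix is $\gamma$, its density is $\rho$, and $\langle\cdot\rangle$ denotes expectation in $\Psi$.

Let $g$ be real, bounded and Lipschitz. Testing the eigenvalue equation with $g(x_N)^2\Psi$ and using (2.1) gives

$$\operatorname{Tr}[-\tfrac12\Delta\,g\gamma g]+N\big\langle g(x_N)\big(\mathcal E'-\varphi'(x_N)\big)g(x_N)\big\rangle=\tfrac12\int|\nabla g|^2\rho.\tag{5.1}$$

**Lemma 5.1 (Local bound).** *Let $r(x)=\frac14\min\{D(x),1\}$. Then $\int_{B(x,r(x))}\rho\le Cr(x)^{-3}$.*

*Proof.* Let $A=\sup_xr(x)^3\int_{B(x,r(x))}\rho$, which is at most $N$. Fix $x$ and write $r=r(x)$. On $B(x,2r)$ the function $r(\cdot)$ lies between $r/2$ and $3r/2$. A covering argument therefore gives $\int_{B(x,2r)}\rho\le CAr^{-3}$.

Use (5.1) with a cutoff that equals one on $B(x,r)$ and vanishes outside $B(x,2r)$. By Theorem 3.3 and (2.2),

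$$r^{-2}\Big(\int_{B(x,r)}\rho\Big)^{5/3}\le Cr^{-4}\int_{B(x,2r)}\rho\le CAr^{-7}.$$

Thus $A^{5/3}\le CA$. ∎

For the unbounded region we use Lieb's reciprocal-potential weight [9], cut off near the nuclei as in [20, Lemma 7.1]. Let

$$h(x)=\min\Big\{1,\ \sum_p|x-R_p|^{-1}\Big\}.$$

This function is superharmonic and equals one on $\{D\le1\}$. On $O=\{D>1\}$ it satisfies $h\ge1/D$ and $|\nabla h|\le h/D$.

Let $G$ be the Dirichlet Green function of $O$, with singularity $|x-w|^{-1}$, extended by zero. Let $\omega_x$ be the harmonic measure on $\partial O$ seen from $x\in O$. Its total mass is at most $h(x)$. We have

$$\varphi'(x)=\int\varphi'\,d\omega_x-\sum_{i<N}G(x,x_i).$$

Hence Theorem 3.3 and (3.1) give

$$\mathcal E'-\varphi'(x)\ge\sum_{i<N}G(x,x_i)-Ch(x),\qquad x\in O.\tag{5.2}$$

**Lemma 5.2 (Electrostatic estimate).** *Let $M\ge0$. Suppose that the points $x_1,\dots,x_s\in\{D\ge4\}$ satisfy $\sum_{i\ne j}G(x_j,x_i)\le Mh(x_j)$ for every $j$. Then $s\le C(M+1)K$.*

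*Proof.* Write $D_i=D(x_i)$. Let $U_i$ be the Green potential of the uniform unit charge on $\partial B(x_i,D_i/8)$. Then $U_i\le\min\{G(\cdot,x_i),\,8/D_i\}$.

Let $x\in\partial B(x_j,D_j/8)$ and $i\ne j$. We claim that $U_i(x)\le6G(x_j,x_i)$. If $|x_i-x_j|\ge D_j/4$, this is Harnack's inequality. Otherwise $U_i\le12/D_j$, while comparison with the Green function of $B(x_j,D_j/2)\subset O$ gives $G(x_j,x_i)\ge2/D_j$.

Also $U_j\le8h(x_j)$ and $h(x_j)\le\frac98h(x)$. Consequently $U=\sum_iU_i$ satisfies

$$U\le9(M+1)h$$

on all the spheres, and hence in $O$ by the maximum principle.

Choose a smooth $\xi$ with $\xi=0$ on $\{D\le2\}$, $\xi=1$ on $\{D\ge3\}$, and $|\Delta\xi|\le C$. Green's formula gives

$$s=-\frac1{4\pi}\int U\Delta\xi+\lim_{|x|\to\infty}|x|U(x).$$

Both terms are at most $C(M+1)K$. ∎

**Theorem 5.3 (Exterior bound).** *We have $\int_{D\ge4}\rho\le CK$.*

*Proof.* For $t>4$, let $\eta$ be the piecewise linear function of $D$ that vanishes for $D\le3$ and $D\ge2t$ and equals one for $4\le D\le t$. We use (5.1) with $g=\eta h^{-1/2}$.

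For compactly supported $f\in H^1$, superharmonicity gives $\int\nabla h\cdot\nabla(|f|^2/h)\ge0$. By the Schwarz inequality it follows that $\int|\nabla f|^2\ge\frac14\int|f|^2|\nabla h|^2h^{-2}$. We apply this to the kinetic term in (5.1). Moreover,

$$|\nabla g|^2-\frac{g^2|\nabla h|^2}{4h^2}=\frac{|\nabla\eta|^2}h-\frac{\eta\nabla\eta\cdot\nabla h}{h^2}\le D|\nabla\eta|^2+|\nabla\eta|\le5\cdot\mathbf 1_{\{3\le D\le4\}}+\frac3t.$$

Insert this and (5.2) in (5.1), and let $t\to\infty$. Lemma 5.1 gives $\int_{3\le D\le4}\rho\le CK$. We obtain

$$\langle Y\rangle\le C\big(\langle\mathcal N\rangle+K\big),\qquad Y=\sum_{\substack{i\ne j\\ D(x_i),\,D(x_j)\ge4}}\frac{G(x_j,x_i)}{h(x_j)},$$

where $\mathcal N$ is the number of electrons in $\{D\ge4\}$.

In a configuration with $\mathcal N\ge1$, at least half of the indices $j$ occurring in $Y$ contribute at most $2Y/\mathcal N$ each. Lemma 5.2, applied to these points, gives $\mathcal N^2\le CK(Y+\mathcal N)$. Hence $\langle\mathcal N\rangle^2\le CK(\langle\mathcal N\rangle+K)$, which proves the theorem. ∎

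## 6. The local length scale

We now prepare the lower bound on the potential. We ignore the null set of configurations in which two electrons coincide. Once and for all we fix $\varepsilon>0$ such that

$$1/\varepsilon\in\mathbb N,\qquad\log\frac1{5\varepsilon}\ge12800.\tag{6.1}$$

This is an absolute constant, and dependence on it is not displayed.

**Definition 6.1 (Local length and smeared potential).** Let $k\ge2$ be an integer. Let $\ell(y)=\ell(y,X)$ be the smaller of $1$ and the distance from $y$ to the $k$-th nearest electron, with $\ell=1$ if $n<k$. Put $B_j=B(x_j,\ell(x_j)/3)$ and

$$\varphi_k(y)=V(y)-\sum_{j:\,D(x_j)\le4}\frac1{\max\{|y-x_j|,\ \ell(x_j)/3\}}.\tag{6.2}$$

Thus distant electrons are omitted, and each remaining one is spread over $\partial B_j$, in the manner of Onsager [14]. Note that $\ell$ is computed from all the electrons.

The function $\ell$ is $1$-Lipschitz in $y$ and in $X$, and it does not decrease when an electron is deleted. Fewer than $k$ electrons are at distance less than $\ell(y)$ from $y$. Finally, $\varphi\le\varphi_k\le\varphi_{k+1}$.

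**Lemma 6.2 (Properties of the smeared potential).**

(a) *Deleting one electron increases $\varphi_k(y)$ by at most $4k/\ell(y)$, where $\ell$ refers to the original configuration.*

(b) *Suppose that $0<R\le20L$, $\ell(y)\ge L$, and $\ell\ge\varepsilon L$ on $B(y,R)$. Then at most $Ck$ of the balls $B_j$ meet $B(y,R)$, and*

$$M_R\varphi_k(y)\le\varphi_k(y)+\frac{Ck}L-\sum_pz_p\Big(\frac1{|y-R_p|}-\frac1R\Big)_+.$$

*Proof.* If $x\in B_j$, then $\ell(x)\ge\frac23\ell(x_j)>|x-x_j|$. So each point lies in fewer than $k$ of the balls. Also $\ell(y)\le\ell(x_j)+|y-x_j|$, so each term in the sum in (6.2) is at most $4/\ell(y)$.

When an electron is deleted, the term of another electron changes only if $y$ lies in that electron's new ball. Together with the deleted term, at most $k$ terms change. This proves (a).

If $B_j$ meets $B(y,R)$ at a point $x$, then $\varepsilon L\le\ell(x)\le\frac43\ell(x_j)$. Hence $B_j\cap B(y,21L)$ contains a ball of radius $\varepsilon L/4$. Comparing volumes bounds the number of such $j$ by $Ck$. Each of them contributes at most $4/L$ to $M_R\varphi_k(y)-\varphi_k(y)$. The other electronic terms are harmonic in the ball, and the nuclear terms are given by Newton's theorem. This proves (b). ∎

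Next we sort the configurations according to the behavior of $\ell$ near a fixed point $y$. Let $0<\ell_0\le1$. For $L\in\{\ell_0/4,\ell_0/8,\dots\}$ and $R\in\{\varepsilon L,2\varepsilon L,\dots,20L\}$, define the following open subsets of $\mathbb R^{3n}$:

$$\begin{aligned}
\mathcal U_0&=\{\ell(y)>\ell_0/2\},\\
\mathcal U_L&=\Big\{L<\ell(y)<4L,\ \min_{B(y,20L)}\ell>\varepsilon L\Big\},\\
\mathcal U_{L,R}&=\Big\{L<\ell(y)<4L,\ \min_{B(y,R)}\ell>\varepsilon L,\ \min_{\partial B(y,R)}\ell<5\varepsilon L\Big\}.
\end{aligned}$$

On $\mathcal U_0$ the electrons near $y$ are sparse. On $\mathcal U_L$ they are dense, with no much denser cluster nearby. On $\mathcal U_{L,R}$ a much denser cluster is first met at distance $R$.

**Lemma 6.3 (Partition of unity).** *There are permutation-symmetric functions $J_\alpha$, vanishing outside the respective sets $\mathcal U_\alpha$, such that*

$$\sum_\alpha J_\alpha^2=1,\qquad\sum_\alpha|\nabla J_\alpha|^2\le C\ell(y)^{-2}.$$

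*The constant is independent of $n$, $k$ and $\ell_0$.*

*Proof.* Assign the length $L=\ell_0$ to $\mathcal U_0$, and put

$$j_\alpha(X)=\min\{1,\operatorname{dist}(X,\mathcal U_\alpha^c)/(\varepsilon L)\}.$$

We claim that some $j_\alpha$ equals one at every $X$. Since $\ell$ is $1$-Lipschitz in $X$, it suffices to find a set whose defining inequalities hold with margin $\varepsilon L$.

If $\ell(y)\ge3\ell_0/4$, take $\mathcal U_0$. Otherwise choose $L$ with $\frac32L\le\ell(y)<3L$. If $\ell\ge3\varepsilon L$ on $B(y,20L)$, take $\mathcal U_L$. If not, let $R$ be the first admissible radius with $\min_{B(y,R)}\ell<3\varepsilon L$. By the Lipschitz property in $y$, this minimum is at least $2\varepsilon L$, and $\ell<4\varepsilon L$ somewhere on $\partial B(y,R)$. So we can take $\mathcal U_{L,R}$.

At most $C$ of the $j_\alpha$ are nonzero at any point, and $|\nabla j_\alpha|\le4/(\varepsilon\ell(y))$. Normalize and use (2.3). ∎

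Since $\ell(y)^{-2}\le1+\sum_j|x_j-y|^{-2}$, Hardy's inequality justifies the IMS formula for this partition.

**Lemma 6.4 (Semiboundedness).** *If $k$ exceeds a constant depending on $q$, then*

$$\tfrac16\mathcal E+\varphi_k(y)-k^{2/3}\ell(y)^{-2}$$

*is bounded below, uniformly in $y$ and $n\le N$. The bound may depend on $k$, $N$ and the nuclei.*

*Proof.* Let $T$ be the total kinetic energy, and use Lemma 6.3 with $\ell_0=1$. On $\mathcal U_L$ and $\mathcal U_{L,R}$ there are at least $k$ electrons in $B(y,4L)$. For functions supported there, (2.2) gives $T\ge ck^{5/3}L^{-2}$. On $\mathcal U_0$ we have $\ell(y)^{-2}\le4$. Therefore

$$T\ge(ck^{5/3}-C)\ell(y)^{-2}-Ck^{5/3}.$$

It remains to note that $\mathcal E-\frac12T$ is bounded below and that $\varphi_k(y)\ge-4N/\ell(y)$. ∎

## 7. The main inequality

In Sections 7 and 8, an operator inequality involving a point $y$ is asserted on every $\mathcal H_n$ with $n\le N$ and for every $y$ that is not a nucleus, unless a restriction is stated.

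**Theorem 7.1 (Lower bound on the potential).** *There are constants $k_0$ and $b_0$, depending only on $q$, such that*

$$\tfrac16\mathcal E+\varphi_{k_0}(y)+\beta_0(y)\ge0,\qquad\beta_0(y)=b_0\int_{D(x)\le6}\frac{dx}{|x-y|}.$$

The proof rests on the next lemma. It says that an inequality of this form automatically improves wherever the electrons are dense.

**Lemma 7.2 (Self-improvement).** *There are positive constants $\kappa\le1$, $k_0$ and $C$, depending only on $q$, with $\kappa k_0^{2/3}\ge12$ and with the following property. Let $k\ge k_0$, and let $\beta\ge0$ be bounded, continuous and superharmonic. If*

$$\psi(y):=\tfrac16\mathcal E+\varphi_k(y)+\beta(y)\ge0,\tag{7.1}$$

*then*

$$\psi(y)\ge\kappa k^{2/3}\ell(y)^{-2}-Ck^{4/3}.\tag{7.2}$$

It is essential that the constants do not depend on $\beta$. We take $k_0$ large enough for Lemma 6.4 to apply. Lemma 7.2 is proved in Section 8.

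*Proof of Theorem 7.1.* Put $k=k_0$. The constant $b_0$ will be chosen below. Let $e_*$ be the infimum of the expectation of $\frac16\mathcal E+\varphi_k(y)+\beta_0(y)$ over all $y$, all $n\le N$, and all normalized states. It is finite by Lemma 6.4.

Assume that $e_*<0$. Then (7.1) holds with $\beta=\beta_0-e_*$. We claim that

$$\psi(y)\ge1\qquad\text{if }D(y)\le5.\tag{7.3}$$

Let $L\le\frac12$. Choose functions $J_1,J_2$ of $\ell(y)$ with $J_1^2+J_2^2=1$, such that $J_1=0$ for $\ell(y)\ge2L$ and $J_2=0$ for $\ell(y)\le L$. With a sine and a cosine, the IMS error for $\psi(y)$ is at most $L^{-2}$.

For functions supported where $\ell(y)\le2L$, (7.2) gives $\psi(y)\ge3L^{-2}-C$. We fix $L$, depending only on $q$, so that this is at least $2L^{-2}$.

For functions supported where $\ell(y)\ge L$, Lemma 6.2(b) applies with $R=L/2$. Since $\Delta\beta=-4\pi b_0$ in $B(y,R)$, we get

$$\psi(y)\ge M_R\psi(y)-\frac{Ck}L+\frac{2\pi}3b_0R^2.$$

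Here $M_R\psi(y)\ge0$. We fix $b_0$, depending only on $q$, so that the right side is at least $2L^{-2}$. This proves (7.3).

Now fix a normalized state $\Phi$, and let

$$v(y)=\big\langle\Phi,\big(\tfrac16\mathcal E+\varphi_k(y)+\beta_0(y)\big)\Phi\big\rangle.$$

The negative charges in $\varphi_k$ lie in $\{D\le13/3\}$. Hence $v$ is superharmonic on $\{D>5\}$ and continuous on $\{D\ge5\}$. Its limit at infinity is nonnegative by (3.1). By (7.3) and the minimum principle, $v\ge\min\{e_*+1,0\}$ everywhere.

Taking the infimum gives $e_*\ge\min\{e_*+1,0\}$, which contradicts $e_*<0$. ∎

## 8. The self-improving step: proof of Lemma 7.2

We first treat the configurations in $\mathcal U_L$. There we remove an electron and gain its kinetic energy.

**Lemma 8.1 (Removal).** *There is a constant $c_1\in(0,1]$, depending only on $q$, such that (7.1) implies*

$$\psi(y)\ge\frac{c_1k^{2/3}-C}{L^2}-\frac{Ck}L$$

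*on functions in $\mathcal H_n$ that vanish outside $\mathcal U_L$.*

*Proof.* Let $z$ be the total charge of the nuclei in $B(y,10L)$, and let $V_*$ be their potential. Let $c_2$ be a small constant, fixed below.

Suppose first that $z\ge c_2k^{2/3}/L$. Lemma 6.2(b) with $R=20L$ and the superharmonicity of $\beta$ give

$$\psi(y)\ge M_{20L}\psi(y)+\frac z{20L}-\frac{Ck}L.$$

By (7.1), this suffices.

Suppose from now on that $z<c_2k^{2/3}/L$. Let $\Phi\in\mathcal H_n\cap H^1$ be normalized and vanish outside $\mathcal U_L$.

*Step 1: selecting an electron.* Take $0\le g\le1$ with $g=1$ on $B(y,4L)$, $g=0$ outside $B(y,5L)$, and $|\nabla g|\le1/L$. On $\mathcal U_L$ we have $\Theta:=\sum_ig(x_i)^2\ge k$. By Lemma 6.2(b), at most $Ck$ electrons lie in $B(y,5L)$.

By (2.3), the functions $\chi_j=g(x_j)\Theta^{-1/2}$ therefore satisfy $\sum_j\chi_j^2=1$ and $\sum_j|\nabla\chi_j|^2\le CL^{-2}$ on $\mathcal U_L$. Put $F=\sqrt n\,\chi_n\Phi$. This function is normalized and antisymmetric in the first $n-1$ particles. The IMS formula and permutation symmetry give

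$$\langle\Phi,\psi(y)\Phi\rangle\ge\langle F,\psi(y)F\rangle-CL^{-2}.\tag{8.1}$$

*Step 2: the potential at the selected electron.* Fix $x=x_n\in B(y,5L)$. Let $P(x,w)\le6$ be the Poisson kernel of $B(y,10L)$ with respect to normalized surface measure $d\sigma(w)$.

The function $\varphi_k'-V_*$ is subharmonic in this ball, and $V_*\ge0$. Also $\varphi'_k(w)\le\psi'(w)$ by (3.1), and $\psi'(w)\ge0$ by (7.1). Hence, on $\mathcal H_{n-1}$,

$$\varphi'(x)\le\varphi_k'(x)\le V_*(x)+\int P(x,w)\psi'(w)\,d\sigma(w)\le V_*(x)+6M_{10L}\psi'(y).$$

Deleting an electron does not decrease $\ell$. So Lemma 6.2(b) applies to the primed configuration wherever $F\neq0$. Together with Lemma 6.2(a), it gives there

$$6M_{10L}\psi'(y)\le\mathcal E'+6\big(\varphi_k(y)+\beta(y)\big)+Ck/L.$$

Insert these two bounds in (2.1). The operator $\mathcal E'$ cancels, which is the reason for the factor $\frac16$ in (7.1). What remains is

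$$6\langle F,\psi(y)F\rangle\ge\big\langle F,\big(-\tfrac12\Delta_n-V_*(x_n)\big)F\big\rangle-Ck/L.\tag{8.2}$$

*Step 3: the Pauli principle.* The reduced density matrix of the last particle in $F$ is $g\widetilde\gamma g$, where $\widetilde\gamma$ is the one-particle density matrix of $\Theta^{-1/2}\Phi\in\mathcal H_n$. It has trace one and is bounded by $q/k$.

Let $\rho_F$ be its density and put $I=\int\rho_F^{5/3}$. By (2.2), the kinetic energy in (8.2) is at least $ck^{2/3}I$. Since $\rho_F$ is a probability density on $B(y,5L)$, we have $I\ge cL^{-2}$. Hölder's inequality gives

$$\int V_*\rho_F\le CzL^{1/5}I^{3/5}\le CzL\,I\le Cc_2k^{2/3}I.$$

For small $c_2$, the first term on the right of (8.2) is therefore at least $ck^{2/3}L^{-2}$. Together with (8.1), this proves the lemma. ∎

On $\mathcal U_{L,R}$ we instead average over a sphere that passes through the denser cluster. There we use the inequality being proved, at a much smaller scale.

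*Proof of Lemma 7.2.* Put $\kappa=c_1/5$ and $\Lambda=\kappa k^{2/3}$. Let $\mu\ge0$ be the smallest number such that

$$\psi(w)\ge\Lambda\ell(w)^{-2}-\mu\tag{8.3}$$

for all $w$ and all $n\le N$. By Lemma 6.4 it is finite. We must show that $\mu\le Ck^{4/3}$.

Fix $y$, and consider a configuration in $\mathcal U_{L,R}$. There is a point $w_0\in\partial B(y,R)$ with $\ell(w_0)<5\varepsilon L$. Hence $R\ge L/2$ and $\ell(w)\le5\varepsilon L+|w-w_0|$. On the sphere, the chord length $t=|w-w_0|$ has distribution $t\,dt/(2R^2)$ on $[0,2R]$. By (6.1),

$$M_R(\ell^{-2})(y)\ge\frac1{800L^2}\int_{5\varepsilon L}^L\frac{dt}{4t}\ge\frac4{L^2}.$$

Average (8.3) over the sphere, and use Lemma 6.2(b) and the superharmonicity of $\beta$. On functions vanishing outside $\mathcal U_{L,R}$ this gives

$$\psi(y)\ge\frac{4\Lambda}{L^2}-\mu-\frac{Ck}L.\tag{8.4}$$

Let $C_1\ge12$ exceed the constants $C$ in Lemma 6.3, Lemma 8.1 and (8.4). None of them depends on $k$ or $\ell_0$. Choose $k_0$ so that $\Lambda\ge C_1$ for $k\ge k_0$, and set

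$$\ell_0=\frac\Lambda{C_1k}\le1.$$

Then $C_1k/L\le\Lambda/L^2$ for $L\le\ell_0$. By Lemma 8.1 and (8.4), on functions supported in any one of the sets $\mathcal U_L$ or $\mathcal U_{L,R}$ we have $\psi(y)\ge3\Lambda L^{-2}-\mu$. Since $\ell(y)>L$ on these sets,

$$\psi(y)-2\Lambda\ell(y)^{-2}\ge\Lambda\ell_0^{-2}-\mu.$$

On functions supported in $\mathcal U_0$, (7.1) gives

$$\psi(y)-2\Lambda\ell(y)^{-2}\ge-8\Lambda\ell_0^{-2}.$$

The IMS error of the partition in Lemma 6.3 is at most $\Lambda\ell(y)^{-2}$. Summing over the partition, we conclude that

$$\psi(y)-\Lambda\ell(y)^{-2}\ge-\max\{8\Lambda\ell_0^{-2},\ \mu-\Lambda\ell_0^{-2}\}$$

for all $y$ and $n$. Since $\mu$ is finite and minimal, it follows that

$$\mu\le8\Lambda\ell_0^{-2}=8C_1^2\kappa^{-1}k^{4/3}.\qquad∎$$

## 9. Proofs of Theorems 1.2, 1.4, and 1.5

*Proof of Theorem 1.2.* We may assume that $N\ge3$. By Lemma 4.1, after lowering $N$ by at most two, we may also assume that $E_N$ is an eigenvalue on $\mathcal H_N$. Let $\Psi$ be a normalized eigenfunction, with density $\rho$.

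Take the expectation of Theorem 7.1 in $\Psi$. The excitation energy vanishes. Multiplying by $|y|$ and letting $|y|\to\infty$ gives

$$\int_{D\le4}\rho\le Z+b_0\,|\{D\le6\}|\le Z+CK.$$

Adding the bound of Theorem 5.3 gives $N\le Z+CK$. ∎

For the rest of the paper, $K=1$, $R_1=0$, $1\le N\le Z$, and $m=Z-N+1$.

*Proof of the lower bound in Theorem 1.4.* As in [15], the gap is obtained by inserting an electron into the ionized atom. Let $\Phi$, $u$ and $e$ be as in Section 3. Newton's theorem gives $M_ru(0)\ge m/r$. Lemma 3.4 with $r=110\,m^{-1/3}$ then yields

$$e\ge\Big(\frac1{110}-\frac{324000}{110^4}\Big)m^{4/3}-0.0017\ge0.0068\,m^{4/3}-0.0017\ge\frac{m^{4/3}}{200}.$$

Now take the infimum over $\Phi$. ∎

By the HVZ theorem a ground state $\Psi\in\mathcal H_N$ therefore exists. We use the notation of Section 5. Lemma 5.1, summed over dyadic shells, and Theorem 5.3 give

$$\int_{|x|>r}\rho\le C(1+r^{-3}),\qquad r>0.\tag{9.1}$$

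Away from the origin $\varphi'$ is subharmonic, and it vanishes at infinity. Seen from $x$, the sphere $\partial B(0,|x|/2)$ has harmonic measure of total mass $\frac12$. Applying Theorem 3.3 on that sphere gives

$$\varphi'(x)\le\tfrac12\mathcal E'+C\big(|x|^{-4}+|x|^{-2}\big).$$

Since $\mathcal E'\ge E_{N-1}-E_N$, (5.1) implies

$$(E_{N-1}-E_N)\int g^2\rho\le\int\Big(|\nabla g|^2+C\big(|x|^{-4}+|x|^{-2}\big)g^2\Big)\rho\tag{9.2}$$

for every bounded Lipschitz $g$ that vanishes near the origin.

We also need to know that the nucleus is not screened too quickly.

**Lemma 9.1 (The screened charge).** *There is $c>0$ such that, for $\frac18\le\nu\le\frac34Z$,*

$$\int_{|x|<c\nu^{-1/3}}\rho\le Z-\nu.$$

*Proof.* Let $k=\lceil8k_0\nu\rceil\ge k_0$, and let $\mathcal N(r)$ be the number of electrons in $B(0,r)$.

Suppose first that $k>Z/2$, so that $\nu\ge cZ$. From $E_N\le0$, (2.2) and Hölder's inequality,

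$$\int\rho^{5/3}\le CZ\int\frac\rho{|x|}\le CZN^{1/6}\Big(\int\rho^{5/3}\Big)^{1/2}.$$

Hence $\int\rho^{5/3}\le CZ^{7/3}$ and $\langle\mathcal N(r)\rangle\le CZ^{7/5}r^{6/5}$. This is at most $Z/4$ for $r\le cZ^{-1/3}$, which suffices.

Now let $k\le Z/2$, and put $r=\eta k^{-1/3}$ with a small constant $\eta\le1$. If the event $\{\mathcal N(r)\ge k\}$ has probability less than $\frac12$, then $\langle\mathcal N(r)\rangle\le(Z+k)/2\le Z-\nu$, and we are done.

Assume therefore that this event has probability at least $\frac12$. Since $\varphi_k\ge\varphi_{k_0}$, Theorem 7.1 shows that (7.1) holds with $\beta=\beta_0$, and $\beta_0\le C$ because $K=1$. On the event, $\ell(y)\le2r$ for $|y|=r$. Hence (7.2) gives

$$\langle\varphi_k(y)\rangle\ge\frac{\kappa k^{2/3}}{8r^2}-Ck^{4/3},\qquad|y|=r.$$

On the other hand, in every configuration

$$rM_r\varphi_k(0)\le Z-\mathcal N(r/10)+k.$$

This is trivial if $\mathcal N(r)<k$. If $\mathcal N(r)\ge k$, every electron in $B(0,r/10)$ has $\ell(x_j)\le1.1r$. Its ball $B_j$ then lies in $B(0,r)$, and Newton's theorem applies.

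Combining the two estimates gives

$$Z-\langle\mathcal N(r/10)\rangle\ge\Big(\frac\kappa{8\eta}-C\eta-1\Big)k.$$

For small $\eta$ the right side is at least $k\ge\nu$. ∎

*Proof of the upper bound in Theorem 1.4.* Put $\nu=Z-N+m/8$. Since $N\ge Z/2$, we have $\frac18\le\nu\le\frac58Z$, and $\nu$ is comparable to $m$. By Lemma 9.1 there is a radius $r$, comparable to $m^{-1/3}$, with $\int_{|x|>r}\rho\ge m/8$.

In (9.2) take $0\le g\le 1$ with $g=0$ on $B(0,r/2)$, $g=1$ outside $B(0,r)$, and $|\nabla g|\le2/r$. By (9.1),

$$(E_{N-1}-E_N)\,\frac m8\le Cr^{-7}\le Cm^{7/3}.\qquad∎$$

*Proof of Theorem 1.5.* The lower bound follows from Lemma 9.1, applied with $3\nu/2$ in place of $\nu$.

For the upper bound, choose a constant $r_1\ge1$ such that the coefficient of $g^2$ on the right of (9.2) is at most $1/1000$ for $|x|\ge r_1$. Let $\zeta$ be a radial cutoff that rises from $0$ to $1$ on $r_1\le|x|\le2r_1$. Take

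$$g=\zeta\exp\big(\min\{|x|,t\}/40\big).$$

For $|x|>2r_1$ we have $|\nabla g|^2\le g^2/1600$. Since $E_{N-1}-E_N\ge1/200$, the contribution of this region can be absorbed in the left side of (9.2). The rest is bounded by (9.1). Letting $t\to\infty$ gives

$$\int_{|x|>2r_1}e^{|x|/20}\rho\le C.$$

Together with (9.1), this shows that $\int_{|x|>r}\rho\le Cr^{-3}$ for all $r>0$. Hence $R(\nu)\le C\nu^{-1/3}$. ∎
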